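\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,textwidth=425pt,textheight=650pt,marginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\No}{\operatorname{Norm}}
\def\U{\mathcal{U}}
\def\af{\mathfrak{a}}
\def\gf{\mathfrak{g}}
\def\kf{\mathfrak{k}}
\def\nf{\mathfrak{n}}
\def\la{\langle}
\def\ra{\rangle}
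\def\oline{\overline}

\title[Sobolev gap of the minimal principal series]{Sobolev gap of the minimal principal series: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Sobolev gap of a Harish-Chandra module counts the derivatives needed
to compare its uniformly bounded Banach globalizations. Bernstein,
Ganguly, Kr\"otz, Kuit and Sayag proved that the gap of a minimal
principal series is at most the homogeneous dimension of the unipotent
radical, with equality at imaginary parameter. We give a short proof of
both statements.

For the upper bound we invert one $K$-equivariant operator on a
finite-dimensional space. For the lower bound we use one element of the
enveloping algebra, whose degree is the top weight of an
$\mathfrak{sl}_2$-triple on an exterior power of the Lie algebra.
\end{abstract}

\maketitle

\section{Introduction}

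A Harish-Chandra module can be completed to a Banach representation in
many ways. By the Casselman--Wallach theorem \cite{Cas,W2,BK} all these
completions have the same smooth vectors, so each of the norms is
controlled by finitely many derivatives of any other. Bernstein, Ganguly,
Kr\"otz, Kuit and Sayag \cite{BGKKS} made the number of derivatives into
an invariant and computed it for the minimal principal series. The purpose
of this article is to simplify that computation.

\subsection{The Sobolev gap}

Let $G$ be a connected semisimple Lie group with finite center, $K$ a
maximal compact subgroup, and $V$ a Harish-Chandra module. We denote by
$\No(V)$ the set of \emph{globalization norms of growth $\mathbf 1$}. These
are the norms $p$ on $V$ whose completion $V_p$ carries a continuous,
uniformly bounded representation of $G$ with $V$ as its $(\gf,K)$-module of
$K$-finite vectors. With $\Delta_K\geq0$ the Laplacian of $K$, put
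\[
   D=(1+\Delta_K)^{1/2},\qquad p_s(v)=p(D^sv)\qquad(s\in\R,\ v\in V).
\]
Writing $\lesssim$ for an inequality up to a constant factor, the
\emph{Sobolev gap} is
\begin{equation}\label{eq:gap}
   \gap(V)=\inf\{s\geq0: p\lesssim r_s\text{ for all }p,r\in\No(V)\}.
\end{equation}
In \cite{BGKKS} the condition on $s$ is written as
$p_{\max}\lesssim p_{\min,s}$, where $p_{\max}$ and $p_{\min}$ are a greatest
and a least element of $\No(V)$. This is the same condition.

\subsection{The minimal principal series}

Let $P=MAN$ be a minimal parabolic subgroup. For $\sigma\in\widehat M$ and
$\lambda\in\af_\C^*$ let $V_{\sigma,\lambda}$ be the module obtained by
normalized induction from $P$. Let $X_0\in\af$ be the element on which all
simple restricted roots take the value one, and let $\rho$ be half the sum
of the positive restricted roots with multiplicities. Put
$c_\gf=\rho(X_0)$. Then
\[
   2c_\gf=\sum_{\alpha>0}\operatorname{ht}(\alpha)\dim\gf^\alpha
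\]
is the homogeneous dimension of $N$.

\begin{introtheorem}[{\cite[Theorem~1]{BGKKS}}]\label{thm:main}
Let $\sigma\in\widehat M$ and $\lambda\in\af_\C^*$.
\begin{enumerate}[(i)]
\item If $\lambda\in i\af^*$, then $\gap(V_{\sigma,\lambda})=2c_\gf$.
\item If $\No(V_{\sigma,\lambda})\neq\varnothing$, then
$\gap(V_{\sigma,\lambda})\leq2c_\gf$.
\end{enumerate}
\end{introtheorem}

The difficult part is the lower bound in (i). It requires unit vectors of
frequency $L$ whose coefficients against a fixed vector have size about
$L^{-c_\gf}$ on all of $G$. Consider $G=\SL(3,\R)$, where $c_\gf=2$ and
$\rho$ is the highest root. At a point $a$ of the positive chamber the
coefficients decay roughly like $a^{-\rho}$. Moving a derivative from one
vector to the other gains $L^{-1}$ and costs $a^\rho$. Thus the decay seems
to pay for only one derivative, whereas we need two. However, if the
generators of $\gf$ are arranged in a $3\times3$ matrix, the entries of its
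square still transform under $G$ by matrix conjugation. They have order two
and cost only $a^\rho$.

For general $G$ we take a power of the matrix of generators in the
representation $\bigwedge^{\dim\nf}\gf$. This gives an operator of order
$4c_\gf$ and cost $a^{4\rho}$, and a single application of it proves the
lower bound.

\subsection{Relation to earlier work}

The only earlier proof of Theorem~\ref{thm:main} known to us is that of
\cite[\S5.3]{BGKKS}. We keep its outline and replace the two central
estimates. No result of \cite{BGKKS} is assumed.

The upper bound there rests on the Dirac approximation of Bernstein and
Kr\"otz \cite[Sect.~12]{BK}, carried out in the supremum norm on a spectral
band of $D$. It needs Bernstein's inequality and a multiplier theorem for
smooth dyadic cutoffs in Banach representations. We use the same
approximation in $L^2$, to write each vector of the band as an average of
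translates of bump functions, and then neither tool is needed. The dyadic
summation and the cancellation of $\re\lambda$ against the dual parameter
follow \cite{BGKKS}. For estimates on bands in more general modules, with an
unspecified power of the frequency, see \cite[Theorem~1.1]{GK}.

For the lower bound we take from \cite{BGKKS} the coefficient norm, the
duality step, and the idea of combining oscillating sections with
Harish-Chandra's spherical estimate. In that paper the phase has to be
non-stationary along a family of subspaces that depend on the group element.
It is found by comparing dimensions of nilpotent orbits through Richardson's
theorem, and is then used in a repeated integration by parts with uniformly
controlled amplitudes. Lemma~\ref{lem:u} replaces both steps. Its
ingredients are classical. Powers of the matrix of generators are studied in
\cite{Ko75}, and the $\mathfrak{sl}_2$-triple is the restricted-root version
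of the principal triple of \cite{Ko59}. The match between order and cost
reflects Kostant's theorem that the largest generalized exponent is the
height of the highest weight \cite{Ko63}, although we do not use that
theorem.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation and states the standard results that
we quote. Section~\ref{sec:upper} proves the upper bound and
Section~\ref{sec:lower} the lower bound.

\section{Norms on the minimal principal series}\label{sec:prelim}

\subsection{The compact picture}

Let $B$ be the Killing form and $\theta$ the Cartan involution. We give
$\gf$ the inner product $-B(X,\theta Y)$, so that $\Delta_K=-\sum Z_i^2$ for
an orthonormal basis $(Z_i)$ of $\kf$. We use the decompositions
$G=KAN=K\oline{A^+}K$ and put $\oline N=\theta N$. From now on $c=c_\gf$.

Fix $\sigma$, acting unitarily on $U_\sigma$. Let $\Hc$ be the space of
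$f\in L^2(K,U_\sigma)$ with $f(km)=\sigma(m)^{-1}f(k)$ for $m\in M$, where
$K$ has mass one. We write $\la\cdot,\cdot\ra$ and $q$ for its inner product
and norm. Let $V^\infty$ and $V$ be the subspaces of smooth and of
$K$-finite functions. Put
\[
   f_\lambda(kan)=a^{-\lambda-\rho}f(k),\qquad
   (\pi_\lambda(g)f)(k)=f_\lambda(g^{-1}k).
\]
Then $V_{\sigma,\lambda}$ is the space $V$ with the action derived from
$\pi_\lambda$. The action of $K$, and hence $D$, is independent of
$\lambda$. Let $\lambda^*=-\bar\lambda$. For $f,h\in V^\infty$ and a suitable
Haar measure on $\oline N$ one has \cite[Chapters V and VII]{Kn}
\begin{equation}\label{eq:pairing}
   \la\pi_\lambda(g)f,\pi_{\lambda^*}(g)h\ra=\la f,h\ra
   =\int_{\oline N}\la f_\lambda(\bar n),h_{\lambda^*}(\bar n)\ra_\sigma\,d\bar n .
\end{equation}

\subsection{Three standard facts}

\begin{enumerate}[(A)]
\item \emph{Smooth vectors.} Every $p\in\No(V_{\sigma,\lambda})$ extends to a
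continuous norm on $V^\infty$, and $p(\pi_\lambda(g)v)\lesssim p(v)$
uniformly in $g\in G$ and $v\in V^\infty$. Indeed, the Casselman--Wallach
theorem \cite[Theorem~11.6.7]{W2} identifies $V^\infty$ with the space of
smooth vectors of $V_p$.

\item \emph{Duality.} If $p\in\No(V_{\sigma,\lambda})$, then
\[
   p^*(w)=\sup\{|\la v,w\ra|:v\in V,\ p(v)\leq1\}\qquad(w\in V)
\]
belongs to $\No(V_{\sigma,\lambda^*})$. Up to complex conjugation it is the
norm of the contragredient Banach representation \cite[Sect.~3.1]{BK}.

\item \emph{Spherical decay.} Let $\lambda\in i\af^*$ and $0<t<1$. For
$v,w\in V^\infty$,
\[
   |\la v,\pi_\lambda(g)w\ra|\lesssim_t a^{-t\rho}\,\|v\|_\infty\|w\|_\infty
   \qquad(g\in KaK,\ a\in\oline{A^+}).
\]
Indeed, taking absolute values under the integral over $K$ gives the bound
$\Xi(a)\|v\|_\infty\|w\|_\infty$, with $\Xi$ Harish-Chandra's spherical
function. On $\oline{A^+}$ the function $a^\rho\,\Xi(a)$ is bounded by a
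polynomial in $|\log a|$ \cite[Theorem~4.5.3]{W1}, and
$|\log a|\lesssim\rho(\log a)$.
\end{enumerate}

\section{The upper bound}\label{sec:upper}

In this section $\lambda\in\af_\C^*$ is arbitrary and $b=\re\lambda(X_0)$.

\subsection{An estimate on spectral bands}

For $L\geq1$ let $E_L\subset V$ be the sum of the $K$-isotypic components on
which $D\leq L$. This space is finite dimensional.

\begin{lemma}\label{lem:band}
Let $p\in\No(V_{\sigma,\lambda})$. Then
\[
   p(v)\lesssim L^{c-b}q(v)\qquad(L\geq1,\ v\in E_L).
\]
\end{lemma}

\begin{proof}
Fix a nonnegative $\chi\in C_c^\infty(\oline N)$ of integral one. For
$\xi\in U_\sigma$ let $\chi^\xi\in V^\infty$ be the vector with
$\chi^\xi_\lambda(\bar n)=\chi(\bar n)\xi$. It is linear in $\xi$, so
$p(\chi^\xi)\lesssim\|\xi\|_\sigma$. For $R\geq1$ put
$a_R=\exp((\log R)X_0)$ and
\[
   T_Rh=a_R^{\rho-\lambda}\int_K\pi_\lambda(ka_R)\chi^{h(k)}\,dk
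   \qquad(h\in V^\infty).
\]
The operator $T_R$ commutes with $K$ and therefore preserves $E_L$. By (A),
\begin{equation}\label{eq:T}
   p(T_Rh)\lesssim R^{c-b}\int_K\|h(k)\|_\sigma\,dk\leq R^{c-b}q(h).
\end{equation}

We show that $T_R$ is invertible on $E_L$ when $R/L$ is large. Let
$h\in E_L$ and write $y=a_R\bar na_R^{-1}$. Since
$h_{\lambda^*}(ka_R\bar n)=a_R^{\bar\lambda-\rho}h_{\lambda^*}(ky)$, formula
\eqref{eq:pairing} gives
\[
   \la T_Rh,h\ra=\int_{\oline N}\chi(\bar n)
      \int_K\la h(k),h_{\lambda^*}(ky)\ra_\sigma\,dk\,d\bar n .
\]
The eigenvalues of $\Ad(a_R)$ on $\oline\nf$ are at most $R^{-1}$. Hence, for
$\bar n\in\supp\chi$, the element $y$ and its Iwasawa components lie within
$O(R^{-1})$ of the identity. It follows that
\[
   h_{\lambda^*}(ky)=z\,h(k\exp Z),\qquad |z-1|+|Z|=O(R^{-1}),
\]
with $z\in\C$ and $Z\in\kf$ depending only on $y$. The left and right
Laplacians of $K$ coincide, so the right derivative of $h$ along $Z$ has
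$L^2$-norm at most $|Z|\,q(Dh)\leq|Z|\,L\,q(h)$. The same bound then holds
for $h(\,\cdot\,\exp Z)-h$. Consequently there is a constant $C\geq1$,
independent of $R$, $L$ and $h$, with
\[
   |\la T_Rh,h\ra-q(h)^2|\leq C\,\frac LR\,q(h)^2 .
\]
Take $R=2CL$. Then $q(T_Rh)\geq\frac12q(h)$ on $E_L$. By finite
dimensionality every $v\in E_L$ is of the form $T_Rh$ with $q(h)\leq2q(v)$,
and \eqref{eq:T} proves the lemma.
\end{proof}

\subsection{Comparison of two norms}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Let $p,r\in\No(V_{\sigma,\lambda})$ and $\epsilon>0$. Write $v\in V$ as a
finite orthogonal sum $\sum_{j\geq0}v_j$, where $v_j$ has $D$-spectrum in
$[2^j,2^{j+1})$. By Lemma~\ref{lem:band},
\begin{equation}\label{eq:upper}
   p(v)\lesssim\sum_j2^{j(c-b)}q(v_j)
   \lesssim\sum_j2^{-j\epsilon}q_{c-b+\epsilon}(v)
   \lesssim q_{c-b+\epsilon}(v).
\end{equation}
By (B) this also applies to $r^*$, with $-b$ in place of $b$. Thus
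$r^*\lesssim q_s$ for $s=c+b+\epsilon$, and
\[
   q(v)^2=\la D^sv,D^{-s}v\ra\leq r(D^sv)\,r^*(D^{-s}v)\lesssim r_s(v)\,q(v).
\]
Hence $q\lesssim r_{c+b+\epsilon}$. Applying this to $D^{c-b+\epsilon}v$ in
\eqref{eq:upper}, we obtain $p\lesssim r_{2c+2\epsilon}$.
\end{proof}

\section{The lower bound}\label{sec:lower}

Now let $\lambda\in i\af^*$. Then $\lambda^*=\lambda$, the representation
$\pi=\pi_\lambda$ is unitary, and we write $V$ for $V_{\sigma,\lambda}$. As
$q\in\No(V)$, we already know that $\gap(V)\leq2c$. For the opposite
inequality we may assume $c>0$.

\subsection{Vectors with small coefficients}

Choose generators $w_1,\dots,w_\ell$ of the Harish-Chandra module $V$ and put
\[
   p(v)=\max_j\,\sup_{g\in G}|\la v,\pi(g)w_j\ra|\qquad(v\in\Hc).
\]
This is a $G$-invariant norm with $p\lesssim q$, so $G$ acts continuously and
isometrically on its completion. The $K$-isotypic projections are
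$p$-bounded and have finite rank on the dense subspace $V$. Hence the
completion has no further $K$-finite vectors, and $p\in\No(V)$.

\begin{lemma}\label{lem:vectors}
There are vectors $v_L\in V^\infty$ such that, as $L\to\infty$,
\[
   q(v_L)\asymp1,\qquad q(Dv_L)\lesssim L,\qquad
   p(v_L)\lesssim_tL^{-tc}\quad(0<t<1).
\]
\end{lemma}

\begin{proof}[Deduction of Theorem~\ref{thm:main}\textup{(i)}]
Suppose that $s\geq0$ satisfies the condition in \eqref{eq:gap}. By (B) we
have $p^*\lesssim p_s$, and therefore
\[
   \la v,D^{-s}v\ra\leq p(v)\,p^*(D^{-s}v)\lesssim p(v)^2\qquad(v\in V).
\]
The two outer terms are $q$-continuous, so the inequality between them holds
on $\Hc$. Jensen's inequality for $x\mapsto x^{-s}$ and the spectral measure
of $D$ gives
\[
   \la v_L,D^{-s}v_L\ra\geq q(v_L)^{2+s}q(Dv_L)^{-s}\gtrsim L^{-s}.
\]
Thus $L^{-s}\lesssim_tL^{-2tc}$ for all large $L$ and every $0<t<1$. This
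forces $s\geq2c$.
\end{proof}

\subsection{An element of the enveloping algebra}

Put $d=4c$, a positive integer. Let $(Y_i)$ and $(Y^i)$ be bases of $\gf$
that are dual under $B$, and fix a norm on the finite-dimensional space
$\U_{\leq d}(\gf)$.

\begin{lemma}\label{lem:u}
There are $J\in\nf$ and a $d$-linear form $\beta$ on $\gf$ such that
$\beta(J,\dots,J)\neq0$ and the element
\[
   u=\sum_{i_1,\dots,i_d}\beta(Y^{i_1},\dots,Y^{i_d})\,Y_{i_1}\cdots Y_{i_d}
\]
satisfies
\begin{equation}\label{eq:cost}
   \|\Ad(g^{-1})u\|\lesssim a^{4\rho}\qquad(g\in KaK,\ a\in\oline{A^+}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta$ denote the adjoint action of $G$ and of $\gf$ on
$F=\bigwedge^{\dim\nf}\gf$. For $S\in\End(F)$ take
\[
   \beta(X_1,\dots,X_d)=\tr\bigl(S\,\eta(X_1)\cdots\eta(X_d)\bigr)
\]
and call the resulting element $u_S$. It is linear in $S$ and independent of
the pair of dual bases. Replacing both bases by their images under
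$\Ad(g^{-1})$ shows that
\[
   \Ad(g^{-1})u_S=u_{\eta(g)^{-1}S\eta(g)} .
\]
On $F$ the group $K$ acts orthogonally and $A$ symmetrically. Every weight is
a sum of restricted roots in which $\alpha$ occurs at most $\dim\gf^\alpha$
times. Hence $\|\eta(g)^{\pm1}\|\leq a^{2\rho}$, and \eqref{eq:cost} holds
for each fixed $S$.

It remains to find $J\in\nf$ with $\eta(J)^d\neq0$, since we may then take
for $S$ the transpose of $\eta(J)^d$. Choose $0\neq J_\alpha\in\gf^\alpha$
for each simple restricted root $\alpha$. The bracket
$[J_\alpha,\theta J_\alpha]$ is a nonzero multiple of the coroot of $\alpha$.
The simple coroots span $\af$, so
$2X_0=\sum_\alpha x_\alpha[J_\alpha,\theta J_\alpha]$ with $x_\alpha\in\R$.
Put
\[
   J=\sum_\alpha J_\alpha,\qquad J'=\sum_\alpha x_\alpha\theta J_\alpha .
\]
A difference of distinct simple roots is not a root, so $[J,J']=2X_0$. Also
$[2X_0,J]=2J$ and $[2X_0,J']=-2J'$. For this $\mathfrak{sl}_2$-triple the
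line $\bigwedge^{\dim\nf}\oline\nf\subset F$ has weight $-2\rho(2X_0)=-d$. In
a finite-dimensional $\mathfrak{sl}_2$-module, the $d$-th power of the
raising operator is injective on the vectors of weight $-d$. Thus
$\eta(J)^d\neq0$.
\end{proof}

\subsection{Construction of the vectors}

\begin{proof}[Proof of Lemma~\ref{lem:vectors}]
Take $J$, $\beta$ and $u$ from Lemma~\ref{lem:u}. For $v\in V^\infty$ and
$g\in KaK$ with $a\in\oline{A^+}$, unitarity gives
\[
   \la\pi(u)v,\pi(g)w_j\ra
   =\bigl\la v,\pi(g)\,\pi\bigl((\Ad(g^{-1})u)^*\bigr)w_j\bigr\ra ,
\]
where $*$ is the formal adjoint in $\U(\gf)$. By \eqref{eq:cost} and
expansion in a basis of $\U_{\leq d}(\gf)$, the vector
$\pi((\Ad(g^{-1})u)^*)w_j$ has supremum norm $O(a^{4\rho})$. Applying (C) to
each side, we find
\[
   |\la\pi(u)v,\pi(g)w_j\ra|\lesssim_t
   a^{-t\rho}\min\bigl\{\|\pi(u)v\|_\infty,\ a^{4\rho}\|v\|_\infty\bigr\}.
\]
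Bound the minimum by the geometric mean with exponents $1-t/4$ and $t/4$. The
powers of $a$ cancel, and we are left with
\begin{equation}\label{eq:interp}
   p(\pi(u)v)\lesssim_t\|\pi(u)v\|_\infty^{1-t/4}\,\|v\|_\infty^{t/4}
   \qquad(v\in V^\infty).
\end{equation}

We insert an oscillating vector. For a smooth real function $\phi$ on
$G/P=K/M$ and $Y\in\gf$ put
$\phi_Y(x)=\frac{d}{d\epsilon}\big|_{\epsilon=0}\phi(\exp(-\epsilon Y)x)$. The
product rule reads
\begin{equation}\label{eq:Leibniz}
   \pi(Y)(e^{iL\phi}f)=e^{iL\phi}\bigl(iL\phi_Yf+\pi(Y)f\bigr)
   \qquad(f\in V^\infty).
\end{equation}
Since $J\in\nf$, the linear form $B(\cdot,J)$ vanishes on the Lie algebra of
$P$ and defines a covector at the base point $o\in G/P$. We may therefore
choose $\phi$ with $\phi_Y(o)=B(Y,J)$ for all $Y$. Fix $f\in V^\infty$ with
$f(1)\neq0$, and define
\[
   v_L=\pi(u)\bigl((iL)^{-d}e^{iL\phi}f\bigr)\qquad(L\geq1).
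\]
By \eqref{eq:Leibniz},
\[
   v_L=e^{iL\phi}\bigl(h_0+L^{-1}h_1+\dots+L^{-d}h_d\bigr)
\]
with $h_0,\dots,h_d\in V^\infty$ independent of $L$. Since
$\sum_i\phi_{Y_i}(o)Y^i=J$, the leading term satisfies
\[
   h_0(1)=\beta(J,\dots,J)f(1)\neq0 .
\]
Thus $q(v_L)\to q(h_0)>0$ and $\|v_L\|_\infty\lesssim1$. Using
\eqref{eq:Leibniz} once more,
\[
   q(Dv_L)^2=q(v_L)^2+\sum_iq(\pi(Z_i)v_L)^2\lesssim L^2 .
\]
Finally, \eqref{eq:interp} with $v=(iL)^{-d}e^{iL\phi}f$ gives
$p(v_L)\lesssim_tL^{-dt/4}=L^{-tc}$. This proves the lemma and completes the
proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
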